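\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cen}{\mathrm{cen}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Extending isotopies of arbitrary plane compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isotopy of a plane compactum $X$ need not extend to an isotopy of the plane. For uniformly perfect compacta, Hoehn, Oversteegen and Tymchatyn showed that it extends exactly when small crosscuts can be carried along so that they stay small, and they conjectured that such a criterion holds for every compactum. We prove this conjecture. We also answer their question about an intrinsic criterion, by characterizing the extendable isotopies in terms of the braids traced by the finite subsets of $X$. This criterion holds for families with any finite number of parameters. As a consequence, if the components of $X$ have diameters bounded away from zero, then restriction from homeomorphisms of the plane to embeddings of $X$ is a Serre fibration.
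\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be the complex plane and $\D$ the open unit disk. By an \emph{isotopy} of $X\subset\C$ we mean a continuous map $h:X\times[0,1]\to\C$ for which every $h^t=h(\cdot,t)$ is an embedding and $h^0=\id_X$. This paper is about deciding, for compact $X$, whether $h$ is the restriction of an isotopy of $\C$.

For holomorphic motions over the disk there is no obstruction to extension \cite{Sl}. For isotopies the answer depends on $X$. An extension always exists if $X$ is a compact polyhedron \cite{Ya} and, by a theorem of Oversteegen and Tymchatyn \cite{OT}, if $X$ is a continuum. Fabel \cite{Fa} showed that it may fail to exist if $X$ is a convergent sequence.

The closest earlier work is that of Hoehn, Oversteegen and Tymchatyn \cite{HOT}. They assume that the sets $h^t(X)$ are uniformly perfect with a common constant, and prove that $h$ extends if and only if small crosscuts can be carried along while staying small \cite[Theorem 12]{HOT}. They deduce that $h$ always extends if the components of $X$ have diameters bounded away from zero. Their hypothesis is needed for the Gehring--Hayman inequality. They conjecture that it is superfluous \cite[Conjecture 1]{HOT}, and they ask for a characterization which makes no reference to extensions over crosscuts \cite[Problem 1]{HOT}.

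Our characterization uses only finite subsets $F\subset X$. The restriction of $h$ to $F$ is a braid, and it always extends to an isotopy $f^t$ of $\C$ through homeomorphisms. Put $F^s=h^s(F)$. An \emph{$F^s$-path} is a path which has its ends in $F^s$ and otherwise avoids $F^s$. An \emph{$F^s$-segment} is an $F^s$-path which is a straight segment. The \emph{transport} of an $F^s$-path $\gamma$ from $s$ to $t$ is the homotopy class, among $F^t$-paths, of $f^t\circ(f^s)^{-1}\circ\gamma$. It depends only on $\gamma$ and the braid.

\begin{defn}\label{d:be}
The isotopy $h$ is \emph{braid-equicontinuous} if for each $\e>0$ there is $\delta>0$ with the following property. For every finite $F\subset X$, all $s,t$, and every $F^s$-segment of length less than $\delta$, the transport of this segment from $s$ to $t$ contains a path of diameter less than $\e$.
\end{defn}

Informally, a short rubber band tied between two of finitely many moving pins must stay small, however many pins there are. A version of this property for small loops is due to Fabel \cite{Fa}, who studied it for continua and showed that it fails in his example.

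Our main result (Theorem~\ref{main}) is that, for every plane compactum, extendability is equivalent both to the crosscut condition and to braid-equicontinuity. This proves the conjecture and answers the question. The proof allows any finite number of parameters, which gives a multi-parameter form of the extension theorems of \cite{OT} and \cite{HOT} (Corollary~\ref{fibration}).

From \cite{OT,HOT} we take the idea of following the circle at infinity of a moving analytic covering map with the help of kernel convergence. We do not use their extension theorems, except in Corollary~\ref{fibration}. We work in the complement of a finite set, apply the barycentric extension of Douady and Earle \cite{DE}, and obtain estimates which are uniform as the finite set fills $X$. In the quasiconformal setting, the use of this extension to build isotopies and motions is well established \cite{EMc,EMi}. A reduction to finite subsets appears, for a different isotopy problem, in the work of B\'eguin, Crovisier and Le Roux \cite{BCL}.

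\subsection{Notation}
We write $B(z,r)$ for the open disk of center $z$ and radius $r$. A \emph{crosscut} of $X$ is an open arc in $\C\sm X$ whose closure is an arc with two distinct endpoints in $X$.

Throughout, $T=[0,1]^m$. A \emph{$T$-isotopy} is defined like an isotopy, with $T$ in place of $[0,1]$. Transport and Definition~\ref{d:be} apply to it without change. We write $x^t=h^t(x)$ and $A^t=h^t(A)$.

The set $X$ is always compact and non-empty. After scaling we assume that $X^t\subset B(0,\frac14)$ for all $t$. Put $Y=X\cup\partial\D$, and $y^t=y$ for $y\in\partial\D$. By compactness,
\begin{equation}\tag{U}
\text{the maps $Y^s\to Y^t$, $y^s\mapsto y^t$ $(s,t\in T)$, are uniformly equicontinuous.}
\end{equation}

\section{Preliminaries}

\subsection{Bounded analytic maps}
We need two classical theorems on covering maps, and one estimate.

\begin{thm}[Fatou, Riesz; see \cite{Ga}]\label{fatou}
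An analytic covering map from $\D$ onto a bounded domain $U$ has a radial limit in $\partial U$ at almost every point of $\partial\D$. Each value occurs as a radial limit only on a set of measure zero.
\end{thm}

\begin{thm}[Hejhal \cite{He}; see also {\cite[Theorem 7]{HOT}}]\label{hejhal}
Let finite sets $K_k\subset\D$ converge in the Hausdorff metric to a compact set $K\subset\D$, and let $\varphi_k:\D\to\D\sm K_k$ be analytic covering maps. Suppose that $\varphi_k(0)\to w\in\D\sm K$ and that $\arg\varphi_k'(0)$ converges. Then $\varphi_k$ converges locally uniformly to the covering map $\varphi$ onto the component of $\D\sm K$ containing $w$ which has $\varphi(0)=w$ and $\arg\varphi'(0)=\lim\arg\varphi_k'(0)$.
\end{thm}

\begin{lem}\label{harm}
There is an absolute constant $C$ such that
\[ \diam\sigma\le C\,v(0)/\inf_\sigma v \]
for every positive harmonic function $v$ on $\D$ and every connected set $\sigma\subset\D$. In particular, if an analytic map $\psi:\D\to\D$ omits $y\in\overline\D$, and $\psi(\sigma)\subset B(y,r)$ with $r<2$, then
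\begin{equation}\label{small}
\diam\sigma\le C\,\frac{\log(2/|\psi(0)-y|)}{\log(2/r)}.
\end{equation}
\end{lem}

\begin{proof}
Put $M=\inf_\sigma v/v(0)$. We may assume $M>4$. By Harnack's inequality, $\sigma\subset\{|z|\ge1-2/M\}$. The function $v$ is the Poisson integral of a positive measure of mass $v(0)$. By the weak type inequality for its radial maximal function \cite[Chapter I]{Ga}, the radial projection of $\sigma$ to $\partial\D$ has length $O(1/M)$. This projection is connected, so $\diam\sigma=O(1/M)$. For \eqref{small}, take $v=\log(2/|\psi-y|)$.
\end{proof}

\subsection{Barycenters and matched points}
Let $\omega_z$ be harmonic measure on $\partial\D$ seen from $z\in\D$. Let $\alpha$ be an orientation preserving homeomorphism of $\partial\D$. For $z\in\D$, the point $E(\alpha)(z)$ is the unique $p\in\D$ with
\[ \int\frac{\alpha(\xi)-p}{1-\bar p\,\alpha(\xi)}\,d\omega_z(\xi)=0 . \]

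\begin{thm}[Douady--Earle \cite{DE}]\label{de}
The map $E(\alpha)$ extends by $\alpha$ to a homeomorphism of $\overline\D$, which depends continuously on $\alpha$ in the uniform topologies. Moreover $E(\id)=\id$, and $E(g_1\alpha g_2)=g_1E(\alpha)g_2$ for conformal automorphisms $g_1,g_2$ of $\D$.
\end{thm}

A \emph{triple} is a positively ordered triple of distinct points of $\partial\D$. The \emph{standard} triple consists of the cube roots of unity. The \emph{center} $\cen(\theta)$ of a triple $\theta$ is the point from which the three arcs it determines have equal harmonic measure. The conformal automorphisms of $\D$ act simply transitively on triples. We fix an invariant Riemannian metric on the space of triples.

\begin{defn}
Points $z,p\in\D$ are \emph{matched by $\alpha$} if there is no arc $I\subset\partial\D$ with $\omega_z(I)<\frac14$ and $\omega_p(\alpha(I))>\frac34$.
\end{defn}

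By passing to complementary arcs, we see that this holds if and only if $p,z$ are matched by $\alpha^{-1}$.

\begin{lem}\label{matched}
The points $z$ and $E(\alpha)(z)$ are matched by $\alpha$. So are $\cen(\theta)$ and $\cen(\alpha\theta)$, for any triple $\theta$.
\end{lem}

\begin{proof}
For the first statement we may assume $z=E(\alpha)(z)=0$, so that $\int\alpha\,d\omega_0=0$. Suppose that $I$ is an arc as in the definition. After a rotation, $\re\alpha\ge1/\sqrt2$ on $\partial\D\sm I$. Hence $\re\int\alpha\,d\omega_0\ge\frac{3}{4\sqrt2}-\frac14>0$, a contradiction.

For the second statement, measure arcs from the center of a triple. An arc of measure less than $\frac13$ contains at most one point of the triple, and an arc of measure greater than $\frac23$ contains at least two.
\end{proof}

\subsection{Finite braids}\label{s:braids}
Let $h$ be a $T$-isotopy and let $F\subset X$ be finite and non-empty. Consider the group of $C^1$ diffeomorphisms of $\C$ which are the identity outside $B(0,\frac12)$. Restriction to $F$ makes this group a fiber bundle over the space of embeddings of $F$ in $B(0,\frac12)$. Since $T$ is contractible, $h|_{F\times T}$ extends to a $C^1$-continuous family $f^t$ in this group with $f^0=\id$. Put $f^{s,t}=f^t\circ(f^s)^{-1}$.

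Suppose that $\gamma^u$ is a continuous family of $F^u$-paths, where $u$ runs along a path from $s$ to $t$. Then $f^{u,t}\circ\gamma^u$ is a homotopy of $F^t$-paths, so $\gamma^t$ lies in the transport of $\gamma^s$. In particular, transport does not depend on the choice of $f^t$. Radial retraction onto $\overline{B(0,\frac12)}$ does not increase diameters, so we may keep all paths and homotopies inside $\D$.

Let $W=\{(z,t)\in\D\times T: z\notin F^t\}$, and let $\widetilde W$ be its universal cover. The maps $f^t$ trivialize $W$ over $T$. Hence the part $\Delta^t$ of $\widetilde W$ over $t$ is a universal cover of $\D\sm F^t$, with projection $\pr$. A \emph{chart} is a conformal identification of $\Delta^t$ with $\D$; it turns $\pr$ into an analytic covering map. The conformally invariant notions of the previous subsection make sense on $\Delta^t$ and its circle at infinity $\partial\Delta^t$.

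The trivialization lifts to quasiconformal maps $\widehat f^{s,t}:\Delta^s\to\Delta^t$. These extend to orientation preserving homeomorphisms
\[ \alpha^{s,t}:\partial\Delta^s\to\partial\Delta^t, \]
which conjugate the deck groups and satisfy $\alpha^{t,u}\alpha^{s,t}=\alpha^{s,u}$. We use two standard facts.

\smallskip
(a) A lift of an $F^t$-path ends at cusps, that is, at parabolic fixed points of the deck group. Two $F^t$-paths are homotopic if and only if they have lifts with the same ends. Thus $\alpha^{s,t}$ sends the ends of a lift of $\gamma$ to the ends of a lift of any given path in the transport of $\gamma$.

\smallskip
(b) For a triple $\theta$ in $\partial\Delta^s$, the map $t\mapsto\cen(\alpha^{s,t}\theta)\in\widetilde W$ is continuous. Indeed, use charts in which these triples are standard. As $t'\to t$, the map $\widehat f^{t,t'}$ fixes three boundary points and its dilatation tends to $1$. So it tends uniformly to the identity.

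\begin{lem}\label{segments}
Fix $F,s,t$ and a closed disk $D\subset\D$, and let $A=\{x\in F:x^s\in D\}$. Suppose that the transport from $s$ to $t$ of every $F^s$-segment in $D$ contains a path of diameter less than $\e$. Then the transport of every $F^s$-path $\gamma$ in $D$ contains a path in the $\e$-neighborhood of $A^t$.
\end{lem}

\begin{proof}
Join the points of $A^s$ in lexicographic order. This gives a polygonal arc, or a point, $P\subset D$, whose edges are $F^s$-segments. Take a slightly larger open disk which contains no further points of $F^s$. In this disk, $\gamma$ is homotopic to a path which runs along edges of $P$, passing from each to the next on a tiny circle about a vertex. So the ends of a lift of $\gamma$ are connected by a finite chain of lifts of edges, in which consecutive members share a cusp.

By (a), their images under $\alpha^{s,t}$ are connected by such a chain of lifts of $F^t$-paths of diameter less than $\e$. Join consecutive members of this chain inside small horodisks, and project. If the chain is empty, a tiny loop will do.
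\end{proof}

\section{Main Theorem}

We can now state the characterization. Condition (ii) is the one conjectured in \cite{HOT}, and condition (iii) is the one in their theorem.

\begin{thm}\label{main}
Let $h:X\times[0,1]\to\C$ be an isotopy of an arbitrary compactum $X\subset\C$. The following are equivalent:
\begin{enumerate}
\item $h$ extends to an isotopy of $\C$;
\item for each $\e>0$ there is $\delta>0$ such that, for every crosscut $Q$ of $X$ with $\diam Q<\delta$, $h$ extends to an isotopy $h_Q$ of $X\cup Q$ with $\diam h_Q^t(Q)<\e$ for all $t$;
\item the same holds with $h_Q$ required only to be a homotopy which starts at the identity and satisfies $h_Q^t(Q)\cap X^t=\emptyset$ for all $t$;
\item $h$ is braid-equicontinuous.
\end{enumerate}
\end{thm}

Uniform continuity gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. We prove (iii)$\Rightarrow$(iv) in Section~\ref{s:cross}. The remaining implication is the case $m=1$ of the following theorem.

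\begin{thm}\label{technical}
Every braid-equicontinuous $T$-isotopy of a plane compactum extends to a $T$-isotopy of $\C$ through homeomorphisms which are the identity outside a fixed disk.
\end{thm}

\subsection{From crosscuts to braids}\label{s:cross}
Assume (iii), and let $\delta$ correspond to $\e$ in that condition. Let $S$ be a segment with ends in $X$, or a simple closed curve which meets $X$ in at least two points. Suppose that $\diam S<\delta$.

The components of $S\sm X$ are crosscuts. If there are infinitely many, their diameters tend to $0$, so we can choose the homotopies $h_Q$ in such a way that $\sup_t\diam h_Q^t(Q)$ also tends to $0$. These homotopies then fit together with $h$ to give a continuous map $g:S\times[0,1]\to\C$ such that
\begin{equation}\label{glue}
g^0=\id,\qquad g^t=h^t\text{ on }S\cap X,\qquad g^t(S\sm X)\cap X^t=\emptyset .
\end{equation}
Moreover, $g^t(S)$ lies within $\e$ of $(S\cap X)^t$.

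\begin{claim}\label{forward}
For each $\e>0$ there is $r>0$ such that, for all $F$ and $t$, the transport from $0$ to $t$ of any $F^0$-path of diameter less than $r$ contains a path of diameter less than $\e$.
\end{claim}

\begin{proof}
If $S$ is a short $F^0$-segment, then by \eqref{glue} the maps $g^t$ form a continuous family of $F^t$-paths. By (U) these paths are uniformly small. This proves the claim for segments. The general case follows from Lemma~\ref{segments} and (U).
\end{proof}

\begin{claim}\label{backward}
For each $r>0$ there is $\eta>0$ such that, for all $F$ and $t$, the transport from $t$ to $0$ of any $F^t$-segment of length less than $\eta$ contains a path of diameter less than $r$.
\end{claim}

\begin{proof}
Let $x\in X$ be non-isolated. Choose a simple closed curve $S_x$ around $x$ which meets $X$ in at least two points. Take it so small that $\diam S_x<r$ and there is a map $g_x$ as in \eqref{glue}. Then $x^t\notin g_x^t(S_x)$ for all $t$. By compactness there is $\eta_x>0$ such that $B(x^t,2\eta_x)$ misses $g_x^t(S_x)$ for all $t$. Choose a neighborhood $O_x$ of $x$ in $X$, inside $S_x$, with $O_x^t\subset B(x^t,\eta_x)$ for all $t$.

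If $x$ is isolated, put $O_x=\{x\}$ and choose $\eta_x$ with $B(x^t,2\eta_x)\cap X^t=\{x^t\}$ for all $t$. Cover $X$ by finitely many sets $O_x$, and let $\eta$ be the least of the corresponding numbers $\eta_x$.

Let $\ell=[a^t,b^t]$ be an $F^t$-segment of length less than $\eta$, and let $a$ lie in the member $O_x$ of the finite cover. Then $\ell\subset B(x^t,2\eta_x)$. Hence $x$ is non-isolated, $\ell$ misses $g_x^t(S_x)$, and $a,b\notin S_x$. Add two points of $S_x\cap X$ to $F$. The segment $\ell$ remains an $F^t$-segment, and it suffices to prove the claim for the larger set. Now $F$ cuts $S_x$ into finitely many $F^0$-paths $e_i$, and $g_x^t\circ e_i$ lies in the transport of $e_i$.

Let $\widehat a,\widehat b\in\partial\Delta^0$ be the cusps which $\alpha^{0,t}$ sends to the ends of a lift $\widehat\ell$ of $\ell$. No lift of any $e_i$ separates $\widehat a$ from $\widehat b$. Otherwise, by (a), the ends of a lift of $g_x^t\circ e_i$ would separate the ends of $\widehat\ell$, and these two lifts would meet.

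The lifts of the open arcs $e_i$ form a locally finite family of disjoint crosscuts of $\Delta^0$, and they miss small horodisks at $\widehat a$ and $\widehat b$. As none of them separates these horodisks, some path from $\widehat a$ to $\widehat b$ misses them all. Its projection lies in the transport of $\ell$, starts inside $S_x$, and misses $S_x$. So it has diameter less than $r$.
\end{proof}

Transport from $s$ to $t$ is transport from $s$ to $0$ followed by transport from $0$ to $t$. Claims~\ref{forward} and~\ref{backward} therefore give (iv).

\subsection{Points close to the compactum}
Until the end of Section~\ref{s:proof}, $h$ is a braid-equicontinuous $T$-isotopy. Fix finite sets $F_1\subset F_2\subset\cdots$ whose union is dense in $X$, and put $Y_n=F_n\cup\partial\D$. A subscript $n$ marks the objects of Section~\ref{s:braids} for $F=F_n$. By (U), $Y_n^t\to Y^t$ in the Hausdorff metric, uniformly in $t$.

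The next lemma is the only place where braid-equicontinuity is used.

\begin{lem}\label{near}
For each $\e>0$ there are $\delta>0$ and $N$ with the following property. Let $n\ge N$, $s,t\in T$ and $y\in Y$, and let $z\in\Delta_n^s$ and $p\in\Delta_n^t$ be matched by $\alpha_n^{s,t}$. If $|\pr(z)-y^s|<\delta$, then $|\pr(p)-y^t|<\e$.
\end{lem}

\begin{proof}
By the uniform convergence $Y_n^t\to Y^t$ and (U), it suffices to treat $y\in Y_n$. We may assume $\e<1$. We first choose constants which do not depend on $n,s,t,y$.

Choose $\e_1\in(0,\frac14)$ with $C\log(2/\e)<\frac14\log(2/\e_1)$. By Definition~\ref{d:be}, Lemma~\ref{segments} and (U), there is $\rho\in(0,\e_1)$ such that, for $x\in F_n$,
\begin{equation}\label{control}
\begin{gathered}
\text{the transport of each $F_n^s$-path in $\overline{B(x^s,\rho)}$}\\
\text{contains a path in $B(x^t,\e_1)$.}
\end{gathered}
\end{equation}

Choose $\rho_0>0$ so that, for $x,x'\in X$, $|x-x'|<\rho_0$ implies $|x^s-x'^s|<\rho$ for all $s$. The set $X_0=\{x\in X:B(x,\rho_0)\cap X=\{x\}\}$ consists of finitely many isolated points, so $X\sm X_0$ is compact. Each $x\in X\sm X_0$ satisfies $0<|x-x'|<\rho_0$ for some $x'\in\bigcup F_n$. By compactness and (U), there are $N$ and $\rho_1\in(0,\rho)$ such that:
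\begin{itemize}
\item for each $x\in X\sm X_0$ there is $x'\in F_N$ with $\rho_1\le|x^s-x'^s|<\rho$ for all $s$;
\item for each $x\in X_0$, $B(x^s,\rho_1)\cap Y^s=\{x^s\}$ for all $s$.
\end{itemize}

Suppose now that $n\ge N$, $|\pr(z)-y^s|<\delta<\rho_1$ and $|\pr(p)-y^t|\ge\e$. We show that $z$ and $p$ are not matched, provided $\delta$ is small in terms of $\e$ and $\rho_1$. Write $\alpha=\alpha_n^{s,t}$. Take charts with $z=0$ and $p=0$, and call the projections $\varphi$ and $\psi$. By \eqref{small},
\begin{equation}\label{target}
\diam\sigma<\tfrac14\quad\text{if $\sigma$ is connected and }\psi(\sigma)\subset B(y^t,\e_1).
\end{equation}

Next let $r\in[\rho_1,\rho]$, and let $\widehat e$ be a lift under $\varphi$ of an open subarc of $\partial B(y^s,r)$. Let $L$ be a branch of $\log(2/(\varphi-y^s))$ on $\D$, so that $\re L>0$. There is $\vartheta\in\mathbb R$ with $|\im L-\vartheta|\le\pi$ on $\widehat e$. The function $v=\re\,(1+L-i\vartheta)^{-1}$ is positive and harmonic. It satisfies $v(0)\le1/\log(2/\delta)$, and on $\widehat e$ we have
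\[ v\ge\frac{1}{1+\log(2/r)+\pi^2}\ge\frac1{11+\log(2/\rho_1)} . \]
So, if $\delta$ is small, Lemma~\ref{harm} gives
\begin{equation}\label{source}
\diam\widehat e<\tfrac14 .
\end{equation}
Note also that a disk of radius $\frac14$ centered on $\partial\D$ meets $\partial\D$ in an arc of $\omega_0$-measure less than $\frac14$.

\smallskip
\emph{Case 1: $y\in\partial\D$.} Put $B=B(y,\rho)$. The simply connected set $\overline B\cap\D$ misses $F_n^s$, and $f_n^{s,t}$ is the identity on it. Let $V$ be the lift of $B\cap\D$ which contains $0$. Its boundary in $\D$ is a single lift of $\partial B\cap\D$. By \eqref{source}, $\overline V$ contains an arc $\Lambda\subset\partial\D$ with $\omega_0(\Lambda)>\frac34$.

The arc $\alpha(\Lambda)$ lies in the closure of $\widehat f_n^{s,t}(V)$. This set has diameter less than $\frac14$ by \eqref{target}, so $\omega_0(\alpha(\Lambda))<\frac14$. The arc complementary to $\Lambda$ shows that $z$ and $p$ are not matched.

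\smallskip
\emph{Case 2: $y\in F_n\sm X_0$.} Choose $r\in[\rho_1,\rho)$ so that the boundary of $B=B(y^s,r)$ meets $F_n^s$. Let $V$ be the component of $\varphi^{-1}(B)$ which contains $0$. Its boundary in $\D$ is a union of lifts $\widehat e$ of components of $\partial B\sm F_n^s$. Let $\Lambda\subset\partial\D$ be the set of ends of these lifts.

Any two points of $\Lambda$ can be joined by going along one such lift, through $V$, and along another. The resulting path projects to an $F_n^s$-path in $\overline B$. By \eqref{control}, (a) and \eqref{target}, $\diam\alpha(\Lambda)\le\frac14$. Hence there is an open arc $I$ which misses $\Lambda$ and has $\omega_0(\alpha(I))>\frac34$.

By Theorem~\ref{fatou}, there is $\xi\in I$ at which $\varphi$ has a radial limit in $\partial\D$. Since $\overline B\subset\D$, the radius to $\xi$ has a last point in $\overline V\cap\D$. This point lies on one of the lifts $\widehat e$. The set $V$ lies on one side of $\widehat e$ and contains all points of that side which are sufficiently near this last point. So the rest of the radius lies on the other side.

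The ends of $\widehat e$ are not in $I$, and therefore $\widehat e$ separates $0$ from all of $I$. By \eqref{source}, $\omega_0(I)<\frac14$. Again $z$ and $p$ are not matched.

\smallskip
\emph{Case 3: $y\in F_n\cap X_0$.} The point $z$ lies in a lift of the punctured disk $B(y^s,\rho_1)\sm\{y^s\}$, and this lift determines a cusp. Use upper half-plane coordinates on $\Delta_n^s$ and $\Delta_n^t$ in which this cusp and its image under $\alpha$ are at $\infty$, with stabilizers generated by $w\mapsto w+1$. Then $\alpha$ is an increasing homeomorphism of $\mathbb R$ which commutes with this translation.

The projections have the form $\Phi(e^{2\pi iw})$ and $\Psi(e^{2\pi iw})$, where $\Phi,\Psi:\D\to\D$ are analytic, $\Phi(0)=y^s$ and $\Psi(0)=y^t$. The map $\Phi$ has an inverse branch on $B(y^s,\rho_1)$ which takes $y^s$ to $0$ and $\pr(z)$ to $e^{2\pi iz}$. The Schwarz lemma, applied to this branch and to $\Psi$, gives
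\[ e^{-2\pi\im z}<\delta/\rho_1,\qquad \e\le2e^{-2\pi\im p}. \]
So $\im p$ is bounded above in terms of $\e$, while $\im z\to\infty$ as $\delta\to0$.

The interval $J$ of length $6\im p$ centered at $\re p$ has $\omega_p(J)=\frac2\pi\arctan3>\frac34$. The interval $\alpha^{-1}(J)$ has length at most $6\im p+1$. Hence
\[ \omega_z(\alpha^{-1}(J))\le\frac{6\im p+1}{\pi\im z}<\frac14 \]
for small $\delta$, and $z$ and $p$ are not matched.
\end{proof}

Call a point of $\Delta_n^s$ \emph{$d$-deep} if its projection is at distance at least $d$ from $Y^s$. Call a triple $d$-deep if its center is. Since matching is symmetric, Lemma~\ref{near} with $s$ and $t$ exchanged gives the following.

\begin{cor}\label{far}
For each $d>0$ there are $d'>0$ and $N$ such that, for $n\ge N$ and $s,t\in T$, any point matched by $\alpha_n^{s,t}$ with a $d$-deep point is $d'$-deep.
\end{cor}

\subsection{Points far from the compactum}
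We next control the maps $\alpha_n^{s,t}$ as seen from a deep point. We do this first for $s$ close to $t$, and then in general. In this subsection $n_k\to\infty$, and we write $\alpha_k=\alpha_{n_k}^{s_k,t_k}$.

\begin{lem}\label{short}
Let $s_k,t_k\to t_*$ and $d>0$. Suppose that we are given charts on $\Delta_{n_k}^{s_k}$ with $d$-deep origins and projections $\varphi_k$. Then there are charts on $\Delta_{n_k}^{t_k}$, with projections $\psi_k$, such that $\alpha_k\to\id$ uniformly and $\psi_k-\varphi_k\to0$ locally uniformly.
\end{lem}

\begin{proof}
Let $T_k\subset T$ be the segment from $s_k$ to $t_k$, and put $w_k=\varphi_k(0)$. For large $k$, the path $\{w_k\}\times T_k$ lies in $W_{n_k}$. Lift it, starting from the origin of $\Delta_{n_k}^{s_k}$, and take the end of the lift as the origin of $\Delta_{n_k}^{t_k}$. Rotate the new chart so that $\arg\psi_k'(0)=\arg\varphi_k'(0)$.

It is enough to prove the conclusion along a subsequence of any given subsequence. So by Theorem~\ref{hejhal} we may assume that $\varphi_k$ and $\psi_k$ converge to one covering map $\varphi$ onto a component $U$ of $\D\sm X^{t_*}$. It remains to prove that $\alpha_k\to\id$.

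Fix $\xi\in\partial\D$ and a small $\eta>0$. Choose $\e\in(0,1)$ with $C\log(4/d)<\eta\log(1/\e)$, and let $\delta$ be given by Lemma~\ref{near}. By Theorem~\ref{fatou}, there are $\zeta\in\D$ and $y\in Y$ with $|\zeta-\xi|<\eta$ and $|\varphi(\zeta)-y^{t_*}|<\delta$. Take a triple $\theta$ with center $\zeta$, and put
\[ \gamma_k(u)=\pr\bigl(\cen(\alpha_{n_k}^{s_k,u}\theta)\bigr),\qquad u\in T_k . \]
By (b) this is a path, and it starts at $\varphi_k(\zeta)$.

Let $k$ be large. By Lemmas~\ref{matched} and~\ref{near}, $|\gamma_k(u)-y^u|<\e$. Since $\varphi_k(\zeta)\to\varphi(\zeta)\in U$, Corollary~\ref{far} shows that the distance from $\gamma_k(u)$ to $Y^u$ has a positive lower bound independent of $k$ and $u$.

Let $\beta_k$ be the path $\varphi_k|_{[0,\zeta]}$ followed by $\gamma_k$, and let $K_k$ be its image. Since $T_k$ shrinks to $t_*$, we have $K_k\times T_k\subset W_{n_k}$ for large $k$. Consider the following two paths in this product:
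\begin{itemize}
\item $\varphi_k|_{[0,\zeta]}$ at time $s_k$, followed by $u\mapsto(\gamma_k(u),u)$;
\item $\{w_k\}\times T_k$, followed by $\beta_k$ at time $t_k$.
\end{itemize}
They are homotopic with fixed ends. By (b), the lift of the first from the origin ends at $\cen(\alpha_k\theta)$. Hence so does the lift of $\beta_k$ under $\psi_k$ which starts at $0$.

The first part of this last lift ends at a point which tends to $\zeta$, because $\varphi_k$ and $\psi_k$ both converge to the locally injective map $\varphi$. For the second part, choose $y_k\in Y_{n_k}^{t_k}$ with $y_k\to y^{t_*}$. For large $k$, the path $\gamma_k$ lies in $B(y_k,2\e)$, and $|\psi_k(0)-y_k|\ge d/2$. By \eqref{small}, the second part has diameter less than $\eta$. Thus both $\cen(\theta)$ and $\cen(\alpha_k\theta)$ lie within $3\eta$ of $\xi$.

For a suitable absolute constant $C_1$, the arc $\partial\D\cap B(\xi,C_1\eta)$ has harmonic measure greater than $\frac23$ from both of these centers. So it contains two points of $\theta$ and two points of $\alpha_k\theta$. Hence it contains some point together with its image under $\alpha_k$.

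We have shown that every open arc has this property for all large $k$. Apply this to a fine finite collection of disjoint short arcs. Since $\alpha_k$ preserves circular order, we conclude that $\alpha_k\to\id$ uniformly.
\end{proof}

\begin{lem}\label{long}
Let $s_k,t_k\in T$ be arbitrary, let $d>0$, and let $\theta_k$ be a $d$-deep triple in $\partial\Delta_{n_k}^{s_k}$. Use the charts in which $\theta_k$ and $\alpha_k\theta_k$ are standard. Then a subsequence of $\alpha_k$ converges uniformly to a homeomorphism of $\partial\D$.
\end{lem}

\begin{proof}
Let $A$ be a closed ball about the standard triple. We show that the sets $\alpha_k(A)$ have bounded diameter. Let $\varphi_k$ be the projection at time $s_k$, and apply Harnack's inequality to $\log(2/|\varphi_k-y|)$ for $y\in Y_{n_k}^{s_k}$. This gives $d_1>0$ such that, for large $k$, all triples in $A$ are $d_1$-deep. By Lemma~\ref{matched} and Corollary~\ref{far}, there is $d_2>0$ such that, for large $k$ and all $u\in T$, all triples in
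\[ A_k^u=\alpha_{n_k}^{s_k,u}(A) \]
are $d_2$-deep.

There is $\tau>0$ with the following property. If $n$ is large, $|u-u'|<\tau$, and $\theta$ is a $d_2$-deep triple at time $u$, then $\alpha_n^{u,u'}$ maps the unit ball about $\theta$ into the ball of radius $2$ about $\alpha_n^{u,u'}\theta$. Indeed, a sequence of counterexamples would contradict Lemma~\ref{short}, applied in charts in which $\theta$ is standard.

Let $M_k(u)$ be the least number of open unit balls centered in $A_k^u$ which cover $A_k^u$. The space of triples is homogeneous. So there is an absolute constant $\nu$ such that any subset of a ball of radius $2$ is covered by $\nu$ open unit balls centered in that subset. It follows that, for large $k$,
\[ M_k(u')\le\nu M_k(u)\quad\text{whenever }|u-u'|<\tau . \]
The number $M_k(s_k)$ does not depend on $k$, and we can go from $s_k$ to $t_k$ in at most $\sqrt m/\tau+1$ such steps. Thus $M_k(t_k)$ is bounded. Since $\alpha_k(A)$ is connected, its diameter is at most $2M_k(t_k)$.

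Each $\alpha_k$ fixes the standard triple. So the maps $\alpha_k$ carry each compact set of triples into one compact set of triples. The same holds for $\alpha_k^{-1}$, since the triples $\alpha_k\theta_k$ are uniformly deep for large $k$ by Corollary~\ref{far}.

Suppose that the maps $\alpha_k$ were not equicontinuous. Then, along a subsequence, arcs of length tending to $0$ would be mapped onto arcs of length bounded below. Three well separated points in the image arcs would contradict the property of $\alpha_k^{-1}$ just proved. So the maps $\alpha_k$ are equicontinuous, and by symmetry so are their inverses. The Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{technical}}\label{s:proof}
By Theorem~\ref{de}, the homeomorphism $E(\alpha_n^{0,t}):\Delta_n^0\to\Delta_n^t$ does not depend on charts, and it conjugates the deck groups. So it descends to a homeomorphism
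\[ G_n^t:\D\sm F_n\to\D\sm F_n^t, \]
with $G_n^0=\id$. Extend $G_n^t$ to a bijection of $\overline\D$ by putting $G_n^t(y)=y^t$ for $y\in Y_n$.

\begin{claim}\label{equi}
Let $n_k\to\infty$, let $t_k,t_k'\to t_*$, and let $z_k,z_k'\to z_*$ in $\overline\D$. Then
\[ G_{n_k}^{t_k}(z_k)-G_{n_k}^{t_k'}(z_k')\to0 . \]
The same holds for the inverse maps.
\end{claim}

\begin{proof}
We are free to pass to subsequences. If $z_*\in Y$, then both terms tend to $z_*^{t_*}$, by Lemmas~\ref{matched} and~\ref{near} and the definition of $G_n^t$ on $Y_n$.

Suppose that $z_*\notin Y$. Choose charts on $\Delta_{n_k}^0$ whose projections $\varphi_k$ satisfy $\varphi_k(0)=z_*$. Choose charts on $\Delta_{n_k}^{t_k}$, with projections $\psi_k$, in which $\alpha_k=\alpha_{n_k}^{0,t_k}$ fixes the standard triple. Their origins are uniformly deep for large $k$, by Corollary~\ref{far}. By Lemma~\ref{long} and Theorem~\ref{hejhal}, we may assume that $\alpha_k$ converges to a homeomorphism $\alpha$, and that $\varphi_k$ and $\psi_k$ converge to covering maps $\varphi$ and $\psi$.

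Apply Lemma~\ref{short} to the times $t_k$ and $t_k'$. It provides charts on $\Delta_{n_k}^{t_k'}$ with projections $\psi_k'\to\psi$, in which $\alpha_k'=\alpha_{n_k}^{0,t_k'}$ also converges to $\alpha$. Since $\varphi$ is locally injective, we can write $z_k=\varphi_k(\zeta_k)$ and $z_k'=\varphi_k(\zeta_k')$ with $\zeta_k,\zeta_k'\to0$. By Theorem~\ref{de}, both
\[ G_{n_k}^{t_k}(z_k)=\psi_k\bigl(E(\alpha_k)(\zeta_k)\bigr)\quad\text{and}\quad G_{n_k}^{t_k'}(z_k')=\psi_k'\bigl(E(\alpha_k')(\zeta_k')\bigr) \]
tend to $\psi(E(\alpha)(0))$.

Now consider the inverse maps. If $z_*=y^{t_*}$ with $y\in Y$, then both terms tend to $y$, by Lemma~\ref{near}, the symmetry of matching, and (U). Otherwise, start with charts at time $t_k$ for which $\psi_k(0)=z_*$, and choose the charts at time $0$ so that $\alpha_k$ fixes the standard triple. Apply Lemma~\ref{long} from time $t_k$ to time $0$, and Lemma~\ref{short} as before. Then both terms tend to $\varphi(E(\alpha)^{-1}(0))$.
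\end{proof}

By compactness, Claim~\ref{equi} says the following. For each $\e>0$ there is $\delta>0$ such that, for all large $n$, the functions $(z,t)\mapsto G_n^t(z)$ and $(z,t)\mapsto(G_n^t)^{-1}(z)$ vary by less than $\e$ on subsets of $\overline\D\times T$ of diameter less than $\delta$. Choose a subsequence along which both converge on a countable dense set. Along it, both converge uniformly to continuous maps.

For each $t$ the two limits are inverse to each other. So $H^t=\lim G_n^t$ is a $T$-isotopy of $\overline\D$ through homeomorphisms. We have $H^t(y)=y^t$ on $\bigcup Y_n$, and hence on $Y$. Extend $H^t$ by the identity outside $\D$. This proves Theorem~\ref{technical}, and with it Theorem~\ref{main}. \qed

\medskip
The crosscut conditions in Theorem~\ref{main} refer only to crosscuts at time $0$. In contrast, one cannot restrict Definition~\ref{d:be} to $s=0$. This is shown by Fabel's example \cite{Fa}, run backwards in time.

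\begin{exmp}
Let $x_n=2^{-n}$ and $X=\{0,x_1,x_2,\dots\}$. Let $D_n$ be the closed disk with diameter $[0.9\,x_{n+1},1.1\,x_n]$, and let $c_n=\partial D_n$. During the time interval $[1-\frac1n,1-\frac1{n+1}]$, rotate $x_n$ and $x_{n+1}$ once about their midpoint, by an ambient isotopy supported in $D_n$. Put $h^1=\id$.

Short segments with ends in $X$ lie near $0$. A segment in $B(0,r)$ is not moved until a disk $D_n$ which meets $B(0,r)$ is reached, and from then on all motion takes place in $B(0,3r)$. Moreover, each finite subset of $X$ is stationary near $t=1$. So the condition of Definition~\ref{d:be} holds for $s=0$.

Suppose that $H$ were an extension of $h$ to the plane, and let $n$ be large. In $\C\sm\{x_1,\dots,x_{n+1}\}$, the curve $(H^1)^{-1}(c_n)$ is homotopic to $e_1$. Here $e_n=c_n$, and $e_j$ is the image of $e_{j+1}$ under a Dehn twist about $c_j$ supported in $D_j$. For $2\le j<n$, the curve $e_{j+1}$ misses $c_{j-1}$. So by \cite[Proposition 3.4]{FM} the geometric intersection numbers satisfy
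\[ i(e_j,c_{j-1})=i(e_{j+1},c_j)\,i(c_j,c_{j-1})=2\,i(e_{j+1},c_j). \]
Hence $i(e_1,c_1)=i(e_2,c_1)=2^{n-1}>0$. But the curves $(H^1)^{-1}(c_n)$ shrink to $0$, so they eventually miss $c_1$. Thus $h$ does not extend.
\end{exmp}

\section{Families, and compact sets with large components}

Theorem~\ref{technical} shows that additional parameters create no new obstruction.

\begin{thm}\label{families}
Let $h$ be a $T$-isotopy of a plane compactum $X$, where $T=[0,1]^m$. The following are equivalent:
\begin{enumerate}
\item $h$ extends to a $T$-isotopy of $\C$;
\item for every path $\lambda:[0,1]\to T$ with $\lambda(0)=0$, the isotopy $h^{\lambda(u)}$ extends to $\C$;
\item $h$ is braid-equicontinuous.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Theorem~\ref{technical}. Suppose that (iii) fails. Then there are $\e>0$, finite sets $A_k\subset X$, parameters $s_k,t_k$, and $A_k^{s_k}$-segments of length tending to $0$, whose transports to $t_k$ contain no path of diameter less than $\e$.

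Pass to a subsequence along which $s_k$ and $t_k$ converge. Since $T$ is convex, there is a path $\lambda$ which starts at $0$ and visits all the points $s_k$ and $t_k$. Transport for the isotopy $h^{\lambda(u)}$ can be computed with the maps $f^{\lambda(u)}$, so it agrees with transport for $h$. This isotopy is therefore not braid-equicontinuous, and by Theorem~\ref{main} it does not extend.
\end{proof}

Give the group $\mathrm{Homeo}(\C)$ and the space of embeddings $\mathrm{Emb}(X,\C)$ the compact-open topology. For compact polyhedra, Yagasaki \cite{Ya} showed that the restriction map between them is a principal bundle over its image. The next result assumes no local connectedness, and applies in particular to every non-degenerate continuum.

\begin{cor}\label{fibration}
Let $X\subset\C$ be a compactum whose components have diameters bounded away from zero. Then every $T$-isotopy of $X$ extends to $\C$, and the restriction map $\mathrm{Homeo}(\C)\to\mathrm{Emb}(X,\C)$ is a Serre fibration.
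\end{cor}

\begin{proof}
By \cite[Theorem 20]{HOT}, every one-parameter isotopy of such a set extends to $\C$. So the first statement follows from Theorem~\ref{families}. By Theorem~\ref{technical}, the extension can be taken to consist of homeomorphisms.

Let $g:[0,1]^j\times[0,1]\to\mathrm{Emb}(X,\C)$ be continuous, and let $u\mapsto K^u$ be a lift of $u\mapsto g(u,0)$. Put $e=g(0,0)$. The components of $e(X)$ also have diameters bounded away from zero. So the family $g(u,v)\circ e^{-1}$ of embeddings of $e(X)$ extends to a continuous family $H^{(u,v)}$ in $\mathrm{Homeo}(\C)$. Then
\[ (u,v)\mapsto H^{(u,v)}\circ(H^{(u,0)})^{-1}\circ K^u \]
is a lift of $g$ which agrees with $K^u$ when $v=0$.
\end{proof}

Theorem~\ref{main} characterizes extendability for each individual isotopy. We have not settled the corresponding question about the set $X$ alone.

\begin{prob}
Describe geometrically the plane compacta all of whose isotopies extend to the plane.
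\end{prob}

\end{document}
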